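\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of global existence and convergence for the damped wave
approximation of the Navier--Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hachicha's theorem on the damped wave approximation of
the Navier--Stokes equations in $\R^2$ and $\R^3$: its solutions are global when
the relaxation parameter $\eps$ is small, and they converge in the critical
Sobolev norm. The proof compares the two Duhamel formulas in $L^2(\R_+;A)$, where
$A$ is the Wiener algebra, and rests on two identities for a scalar differential
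equation.

The assumptions are those of \cite{H}, and the conclusion is stronger. The squared
error is $\mathcal O(\eps^s)$ uniformly for $t\ge0$, in place of
$\mathcal O(\eps^{(s/2)^-})$ on bounded time intervals.
\end{abstract}

\section{Introduction}

The velocity of an incompressible viscous fluid in $\R^n$, $n=2,3$, obeys the
Navier--Stokes equations. With $\PP$ the Leray projection, they read
\begin{equation}\label{ns}
\partial_tv-\Delta v=-\PP\dv(v\otimes v),\qquad \dv v=0,\qquad v|_{t=0}=v_0 .
\end{equation}
Adding a second time derivative, as Cattaneo did for the heat equation, leads to
the damped wave system
\begin{equation}\label{nlw}
\left\{\begin{aligned}
&\eps\partial_{tt}u^\eps+\partial_tu^\eps-\Delta u^\eps
 =-\PP\dv(u^\eps\otimes u^\eps),\qquad \dv u^\eps=0,\\
&(u^\eps,\partial_tu^\eps)|_{t=0}=(u_0^\eps,u_1^\eps).
\end{aligned}\right.
\end{equation}

In \cite{BNP}, Brenier, Natalini and Puel justified the limit $\eps\to0$ on the
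two-dimensional torus by a modulated energy method, for data in $H^2\times H^1$
and a smooth limit.

In \cite{PR}, Paicu and Raugel used Strichartz estimates to construct global
solutions for small $\eps$. Their data lie in $H^1\times L^2$ on $\R^2$, or in
$H^{1+\delta}\times H^\delta$ on $\R^3$ with a smallness condition.

In \cite{H}, Hachicha asked for more regularity than \cite{PR} on the data of
\eqref{nlw}, but allowed $v_0$ to be arbitrarily close to critical regularity.
Global existence is obtained there from a nonlinear combination of two energies.
Convergence requires a modulated energy, maximal regularity for the heat equation
and, in the plane, the div-curl lemma with $\mathcal H^1$--$BMO$ duality.

We prove the two theorems of \cite{H} without these tools, in the following
stronger form. Throughout, $\Lambda=\sqrt{-\Delta}$ and
$\|f\|_r=\|\Lambda^rf\|_{L^2}$ is the norm of $\dot H^r$.

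\begin{thm}\label{th2}
Let $n=2$ and $0<s,\delta<1$. Consider divergence-free fields $v_0\in H^s$ and
$(u_0^\eps,u_1^\eps)\in H^{1+\delta}\times H^\delta$ such that, as $\eps\to0$,
\[
\left\{\begin{aligned}
&\|u_0^\eps-v_0\|_0+\eps\|u_1^\eps\|_0+\eps^{\frac12}\|u_0^\eps\|_1
+\eps^{\frac{1+\delta}2}\|u_0^\eps\|_{1+\delta}
+\eps^{\frac\delta2}\|u_0^\eps\|_\delta=\mathcal O(\eps^{\frac s2}),\\
&\eps^{1+\frac\delta2}\|u_1^\eps\|_\delta=o(1).
\end{aligned}\right.
\]
Then \eqref{ns} has a global solution $v$. For all small $\eps$, \eqref{nlw} has a
unique solution $u^\eps\in C(\R_+;H^{1+\delta})\cap C^1(\R_+;H^\delta)$, and
\[
\sup_{t\ge0}\|u^\eps(t)-v(t)\|_{L^2}^2\le C\eps^s .
\]
\end{thm}

\begin{thm}\label{th3}
Let $n=3$ and $0<s,\delta<1$. Consider divergence-free fields
$v_0\in H^{\frac12+s}$ and
$(u_0^\eps,u_1^\eps)\in H^{\frac32+\delta}\times H^{\frac12+\delta}$ such that
$\|u_0^\eps\|_{\frac12}<\frac1{16}$ and, as $\eps\to0$,
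\[
\left\{\begin{aligned}
&\|u_0^\eps-v_0\|_{\frac12}+\eps\|u_1^\eps\|_{\frac12}
+\eps^{\frac12}\|u_0^\eps\|_{\frac32}
+\eps^{\frac{1+\delta}2}\|u_0^\eps\|_{\frac32+\delta}
+\eps^{\frac\delta2}\|u_0^\eps\|_{\frac12+\delta}=\mathcal O(\eps^{\frac s2}),\\
&\eps^{1+\frac\delta2}\|u_1^\eps\|_{\frac12+\delta}=o(1).
\end{aligned}\right.
\]
Then \eqref{ns} has a global solution $v$. For all small $\eps$, \eqref{nlw} has a
unique solution
$u^\eps\in C(\R_+;H^{\frac32+\delta})\cap C^1(\R_+;H^{\frac12+\delta})$, and
\[
\sup_{t\ge0}\|u^\eps(t)-v(t)\|_{\dot H^{1/2}}^2\le C\eps^s .
\]
\end{thm}

\begin{rmk}
The constant $C$ depends only on $s$, on the Sobolev norm of $v_0$ and on the
constant implicit in $\mathcal O(\eps^{s/2})$. Since $C\eps^s\le\eps^{s/2}$ for
small $\eps$, the bound $C_T\eps^{(s/2)^-}$ of \cite{H} follows, with $C_T=1$.
\end{rmk}

\begin{rmk}
Under these assumptions the exponent $s$ cannot be increased. To see this, take
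$v_0=u_1^\eps=0$ and $u_0^\eps=\eps^{s/2}\varphi$, with $\varphi\ne0$ a
divergence-free Schwartz field, and evaluate the error at $t=0$.
\end{rmk}

When $\delta\ge s$, the choice made in \cite{H}, namely $u_1^\eps=0$ and
$\widehat{u_0^\eps}=\mathbf 1_{\{\sqrt\eps|\xi|<1\}}\widehat{v_0}$, gives
admissible data for any $v_0$ (with $\|v_0\|_{1/2}<\frac1{16}$ if $n=3$).

\medskip
The proof starts from one observation. If $k(t,\xi)$ is the Fourier kernel of the
damped wave operator, then $|\xi|\,\|k(\cdot,\xi)\|_{L^2(\R_+)}\le1$ for every
$\eps$, just as for the heat kernel. Young's inequality in time then bounds the
bilinear term of \eqref{nlw} on $L^2(\R_+;A)$, uniformly in $\eps$. In that space
\eqref{nlw} is a regular perturbation of \eqref{ns}, which gives global existence.
The same kernel bound gives the rate of convergence.

Several ingredients come from earlier work. The identities \eqref{id} below
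are, at a fixed frequency, the two halves of the energy in \cite{BNP,H}. Norms
built on $\|\hat f\|_{L^1}$ were used for \eqref{ns} by Lei and Lin \cite{LL}, and
Lemma~\ref{lemv} is a variant of the $L^2_tL^\infty_x$ bound of Chemin and
Gallagher \cite{CG} for planar flows. Comparing damped wave and heat propagators
is classical; see \cite{CH}, and \cite{MNO} for a nonlinear singular limit in
Fourier--Sobolev spaces. For more regular data, global solutions were obtained by
perturbing a Navier--Stokes flow in \cite{IRZ}, on bounded planar domains, and in
\cite{S}, where convergence uniform in time is also stated for a quasilinear
model. Cutting the time axis as in Lemma~\ref{lemgr} is a standard device; see
for instance \cite{GIP}. The only results we use without proof are Sobolev's
inequalities and the classical local theory of the two equations.

\medskip
Section~\ref{s2} proves Theorem~\ref{th2}, by an argument in which the dimension
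matters only through two inequalities. Section~\ref{s3} establishes these two
inequalities in $\R^3$, which proves Theorem~\ref{th3}.

\section{The two-dimensional case: proof of Theorem \ref{th2}}\label{s2}

We first construct the global solution and then estimate the error. So that
Section~\ref{s3} can reuse the argument, we keep the letter $n$ and write
$\sigma=\frac n2-1$. Thus $\sigma=0$ in the plane.

\medskip\noindent\textbf{Notation.} We write $u,u_0,u_1$ for
$u^\eps,u_0^\eps,u_1^\eps$. Constants $C$ do not depend on $\eps$ or on time.
Vectors and matrices carry the Euclidean norm, and the Fourier transform is
unitary. We set $\|f\|_{H^r}^2=\|f\|_0^2+\|f\|_r^2$ and
\[
\|f\|_A=\int_{\R^n}|\hat f(\xi)|\,d\xi,\qquad
\|w\|_{X_T}^2=\int_0^T\|w(t)\|_A^2\,dt,\qquad X=X_\infty .
\]
Recall that $H^r\subset A$ for $r>\frac n2$. Since
$|\widehat{f\otimes g}|\le|\hat f|*|\hat g|$ and
$|\xi|^r\le2^r(|\eta|^r+|\xi-\eta|^r)$, Young's inequality gives, for $r\ge0$,
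\begin{equation}\label{prod}
\|f\otimes g\|_A\le\|f\|_A\|g\|_A,\qquad
\|f\otimes g\|_r\le2^r\big(\|f\|_A\|g\|_r+\|f\|_r\|g\|_A\big).
\end{equation}
The assumptions of either theorem imply
\begin{equation}\label{data}
\begin{aligned}
\alpha_\eps&:=\|u_0-v_0\|_\sigma+\eps\|u_1\|_\sigma+\sqrt\eps\,\|u_0\|_{\sigma+1}
=\mathcal O(\eps^{s/2}),\\
\beta_\eps&:=\eps^{\delta/2}\big(\|u_0\|_{\sigma+\delta}
+\sqrt\eps\,\|u_0\|_{\sigma+1+\delta}+\eps\|u_1\|_{\sigma+\delta}\big)=o(1).
\end{aligned}
\end{equation}

We use the local theory of \eqref{ns} in the following form (see
\cite{FK,LR}). There is a unique maximal solution
$v\in C([0,T_*);H^{\sigma+s})\cap L^2_{\rm loc}([0,T_*);H^{\sigma+1+s})$, and
$\|v(t)\|_{H^{\sigma+s}}$ is unbounded if $T_*<\infty$.

Apart from \eqref{data}, the proof needs only the two inequalities
\begin{gather}
\int_0^{T_*}\|v(t)\|_{\sigma+1}^2\,dt\le\|v_0\|_\sigma^2,\tag{I}\label{I}\\
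\|f\otimes g\|_\sigma\le C\big(\|f\|_A+\|f\|_{\sigma+1}\big)\|g\|_\sigma .
\tag{II}\label{II}
\end{gather}
For $n=2$, \eqref{I} follows from the energy equality, and \eqref{II} follows from
$\|f\|_{L^\infty}\le\|f\|_A$.

\subsection{Global existence in $H^{\sigma+1+\delta}\times H^{\sigma+\delta}$}
\label{s21}

Primes denote time derivatives, and $L^p_t$ stands for $L^p(\R_+)$ at fixed
$\xi\ne0$. Define $k(t,\xi)$ by
\[
\eps k''+k'+|\xi|^2k=0,\qquad k(0)=0,\qquad \eps k'(0)=1,
\]
and put
\[
m=k+\eps k',\qquad h=e^{-t|\xi|^2},\qquad \mu=\min(\sqrt\eps,|\xi|^{-1}).
\]
Then $m'=-|\xi|^2k$, so $m$ solves the same equation as $k$, with $m(0)=1$ and
$m'(0)=0$.

\begin{lem}\label{lemk}
For all $\eps>0$, $t\ge0$ and $\xi\neq0$,
\begin{gather}
|m|\le1,\qquad|\eps k'|\le1,\qquad|k|\le2,\qquad\sqrt\eps\,|\xi||k|\le1,
\label{k1}\\
|\xi|\,\|k\|_{L^2_t}\le1,\qquad|\xi|\,\|h\|_{L^2_t}\le1,\label{k2}\\
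|m-h|\le\sqrt\eps\,|\xi|,\qquad\|m-h\|_{L^2_t}\le\sqrt\eps,\qquad
\|k-h\|_{L^2_t}\le2\mu .\label{k3}
\end{gather}
\end{lem}

\begin{proof}
The equation gives
\begin{equation}\label{id}
\big((\eps k')^2+\eps|\xi|^2k^2\big)'=-2\eps (k')^2,\qquad
\big(m^2+\eps|\xi|^2k^2\big)'=-2|\xi|^2k^2 .
\end{equation}
Both quantities in parentheses equal $1$ at $t=0$. Integrating, we get \eqref{k1},
the bound for $k$ in \eqref{k2}, and $\|\eps k'\|_{L^2_t}\le\sqrt\eps$. The bound
for $h$ is a direct computation.

Next, $m'+|\xi|^2m=|\xi|^2\eps k'$, so $m-h=(|\xi|^2h)*(\eps k')$, where the
convolution is in time. The kernel $|\xi|^2h$ has $L^2_t$ norm at most $|\xi|$ and
$L^1_t$ norm $1$. This gives the first two bounds in \eqref{k3}. Finally,
$k-h=(m-h)-\eps k'$ has $L^2_t$ norm at most $2\sqrt\eps$, and also at most
$2/|\xi|$ by \eqref{k2}.
\end{proof}

For a scalar kernel $K(t,\xi)$ and a matrix field $F$, define $D_KF$ by
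\[
\widehat{D_KF}(t,\xi)=-\int_0^tK(t-\tau,\xi)\,\widehat{\PP\dv F}(\tau,\xi)\,d\tau .
\]

\begin{lem}\label{lemD}
Let $\gamma(\xi)=|\xi|\,\|K\|_{L^2_t}$. For $t\ge0$ and $r\ge0$,
\begin{align}
\|D_KF\|_{X_t}&\le\int_0^t\!\!\int_{\R^n}\gamma\,|\hat F|\,d\xi\,d\tau,\label{D1}\\
\|D_KF(t)\|_r^2&\le\int_0^t\!\!\int_{\R^n}\gamma^2|\xi|^{2r}|\hat F|^2\,d\xi\,d\tau .
\label{D2}
\end{align}
Moreover $\gamma\le1$ for $K=k$ and $K=h$, and
$\gamma\le2\min(1,\sqrt\eps|\xi|)$ for $K=k-h$.
\end{lem}

\begin{proof}
We have $|\widehat{\PP\dv F}|\le|\xi||\hat F|$. Minkowski's inequality gives
\begin{equation}\label{mink}
\|w\|_{X_t}\le\int_{\R^n}\|\hat w(\cdot,\xi)\|_{L^2(0,t)}\,d\xi ,
\end{equation}
so \eqref{D1} follows from $L^2*L^1\subset L^2$ in time. Estimate \eqref{D2} is the
Cauchy--Schwarz inequality in $\tau$. The bounds on $\gamma$ are \eqref{k2} and
\eqref{k3}.
\end{proof}

The next lemma handles the initial data.

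\begin{lem}\label{lemf}
We have $\|e^{t\Delta}f\|_X\le C\|f\|_\sigma$ and
$\int\mu|\hat f|\,d\xi\le C\eps^{\delta/2}\|f\|_{\sigma+\delta}$.
\end{lem}

\begin{proof}
Both follow from the Cauchy--Schwarz inequality. For the first,
\[
\|e^{t\Delta}f\|_A^2\le\int h|\xi|^{1-n}d\xi\int h|\xi|^{n-1}|\hat f|^2d\xi
=C\int t^{-1/2}e^{-t|\xi|^2}|\xi|^{n-1}|\hat f|^2d\xi .
\]
Integration in $t$ gives $C\int|\xi|^{n-2}|\hat f|^2d\xi=C\|f\|_\sigma^2$. For the
second, since $0<\delta<1$,
\[
\int\mu^2|\xi|^{-2\sigma-2\delta}d\xi
=C\int_0^\infty\min(\eps,\lambda^{-2})\,\lambda^{1-2\delta}\,d\lambda
=C\eps^\delta. \qedhere
\]
\end{proof}

Let $\rho=\sigma+1+\delta>\frac n2$. By \eqref{prod}, the map
$u\mapsto\PP\dv(u\otimes u)$ is Lipschitz from bounded sets of $H^\rho$ to
$H^{\rho-1}$. Picard iteration for the semilinear wave equation \eqref{nlw}
therefore gives a unique maximal solution with
$(u,\partial_tu)\in C([0,T_\eps);H^\rho\times H^{\rho-1})$, and this pair is
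unbounded if $T_\eps<\infty$. The Duhamel formulas for $u$ and $v$ are
\begin{equation}\label{duh}
u=u_L+D_k(u\otimes u),\quad\widehat{u_L}=m\hat u_0+\eps k\hat u_1,
\qquad\quad v=e^{t\Delta}v_0+D_h(v\otimes v).
\end{equation}

\begin{lem}\label{lemc}
If $\|v\|_{X_{T_*}}<\infty$, then $T_*=\infty$ and
$\sup_t\|v(t)\|_{H^{\sigma+s}}^2\le2\|v_0\|_{H^{\sigma+s}}^2\,e^{C\|v\|_X^2}$.
If $\|u\|_{X_{T_\eps}}<\infty$, then $T_\eps=\infty$.
\end{lem}

\begin{proof}
Both formulas in \eqref{duh} have the form $w=w_L+D_K(w\otimes w)$ with
$\gamma\le1$. By \eqref{D2} and \eqref{prod},
\[
\|w(t)\|_{H^r}^2\le2\sup_{\tau}\|w_L(\tau)\|_{H^r}^2
+C\int_0^t\|w\|_A^2\|w\|_{H^r}^2\,d\tau .
\]
Gronwall's lemma with $w=v$ and $r=\sigma+s$ proves the first claim. For $w=u$ and
$r=\rho$, the supremum is finite by \eqref{k1}, so $u$ is bounded in $H^\rho$.
Differentiating \eqref{duh} in time and using \eqref{k1} again, we get
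\[
\|\partial_tu(t)\|_{H^{\rho-1}}\le C_\eps\Big(\|u_0\|_{H^\rho}
+\|u_1\|_{H^{\rho-1}}+\int_0^t\|u\|_{H^\rho}^2\,d\tau\Big).
\]
Hence $(u,\partial_tu)$ cannot become unbounded in finite time.
\end{proof}

\paragraph{Globalization.}
It remains to bound $v$, and then $u-v$, in $X$. Both bounds come from the
following form of Gronwall's lemma.

\begin{lem}\label{lemgr}
Let $a,b\in L^2(0,T)$ be nonnegative, and suppose that
$\|b\|_{L^2(0,t)}\le\eta+\int_0^tab$ for $0\le t\le T$. Then
$\|b\|_{L^2(0,T)}\le2^{1+4\|a\|_{L^2(0,T)}^2}\,\eta$.
\end{lem}

\begin{proof}
Put $Y(t)=\eta+\int_0^tab$. Cut $[0,T]$ into at most $1+4\|a\|^2_{L^2(0,T)}$
intervals $[t_{j-1},t_j]$, on each of which $a$ has $L^2$ norm at most $\frac12$.
Then $Y(t_j)\le Y(t_{j-1})+\frac12Y(t_j)$, that is, $Y(t_j)\le2Y(t_{j-1})$.
\end{proof}

\begin{lem}\label{lemv}
The solution $v$ is global. The quantities $\|v\|_X$ and
$\sup_t\|v(t)\|_{\sigma+s}$ are bounded in terms of $s$ and
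$\|v_0\|_{H^{\sigma+s}}$.
\end{lem}

\begin{proof}
For $t<T_*$, the norm $\|v\|_{X_t}$ is finite because $H^{\sigma+1+s}\subset A$.
Apply the first bound of Lemma~\ref{lemf} to $v_0$ and, under the Duhamel
integral, to $\PP\dv(v\otimes v)(\tau)$. With \eqref{prod}, this gives
\[
\|v\|_{X_t}\le C\|v_0\|_\sigma+C\int_0^t\|v\otimes v\|_{\sigma+1}\,d\tau
\le C\|v_0\|_\sigma+C\int_0^t\|v\|_{\sigma+1}\|v\|_A\,d\tau .
\]
By \eqref{I} and Lemma~\ref{lemgr}, $\|v\|_{X_{T_*}}$ is bounded in terms of
$\|v_0\|_\sigma$. Lemma~\ref{lemc} gives the rest.
\end{proof}

Set $z=u-v$ and subtract the two formulas in \eqref{duh}. On $[0,T_\eps)$,
\begin{equation}\label{z}
z=R_1+R_2+D_k(v\otimes z+z\otimes v+z\otimes z),
\end{equation}
where $R_1$ and $R_2$ are defined for all $t\geq 0$ by
\[
\widehat{R_1}=(m-h)\hat u_0+(k-h)\eps\hat u_1+h(\hat u_0+\eps\hat u_1-\hat v_0),
\qquad R_2=D_{k-h}(v\otimes v).
\]

\begin{lem}\label{lemR}
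The quantity $\eta_\eps:=\|R_1\|_X+\|R_2\|_X$ tends to $0$ as $\eps\to0$.
\end{lem}

\begin{proof}
Use \eqref{mink} and \eqref{k3} on the first two terms of $R_1$, and note that
$\sqrt\eps\le\mu(1+\sqrt\eps|\xi|)$. Then Lemma~\ref{lemf} and \eqref{data} give
\[
\|R_1\|_X\le\int\mu\big(|\hat u_0|+\sqrt\eps|\xi||\hat u_0|+2\eps|\hat u_1|\big)d\xi
+C\|u_0+\eps u_1-v_0\|_\sigma\le C(\beta_\eps+\alpha_\eps)\longrightarrow0 .
\]
By \eqref{D1},
\[
\|R_2\|_X\le2\int_0^\infty\!\!\int_{\R^n}\min(1,\sqrt\eps|\xi|)\,
|\widehat{v\otimes v}|\,d\xi\,d\tau .
\]
This tends to $0$ by dominated convergence, since
$\iint|\widehat{v\otimes v}|\le\|v\|_X^2<\infty$.
\end{proof}

Now \eqref{z}, \eqref{D1} and \eqref{prod} give, for $t<T_\eps$,
\[
\|z\|_{X_t}\le\eta_\eps+\int_0^t\big(2\|v\|_A+\|z\|_A\big)\|z\|_A\,d\tau .
\]
Let $M=2^{1+4(2\|v\|_X+1)^2}$, and take $\eps$ so small that $M\eta_\eps<1$. If
$\|z\|_{X_T}=1$ for some $T<T_\eps$, then Lemma~\ref{lemgr} gives
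$1\le M\eta_\eps$, a contradiction. Since $T\mapsto\|z\|_{X_T}$ is continuous and
vanishes at $0$, it stays below $1$. Thus $\|u\|_{X_{T_\eps}}\le\|v\|_X+1$, and
Lemma~\ref{lemc} yields
\begin{equation}\label{glob}
T_\eps=\infty,\qquad\|z\|_X\le1 .
\end{equation}

\subsection{Convergence towards the Navier--Stokes solution}\label{s22}

We return to \eqref{z} and measure each term in $\dot H^\sigma$.

\subsubsection{Estimating $R_1$ and $R_2$}

The pointwise bounds in \eqref{k1} and \eqref{k3} give
\[
\|R_1(t)\|_\sigma\le\sqrt\eps\,\|u_0\|_{\sigma+1}+4\eps\|u_1\|_\sigma
+\|u_0-v_0\|_\sigma\le4\alpha_\eps .
\]
For $R_2$, we have $\gamma^2\le4\min(1,\eps|\xi|^2)\le4\eps^s|\xi|^{2s}$. By
\eqref{D2}, \eqref{prod} and Lemma~\ref{lemv},
\[
\|R_2(t)\|_\sigma^2\le4\eps^s\int_0^\infty\|v\otimes v\|_{\sigma+s}^2\,d\tau
\le C\eps^s\|v\|_X^2\sup_{\tau}\|v(\tau)\|_{\sigma+s}^2\le C\eps^s .
\]

\subsubsection{Estimating $D_k(v\otimes z+z\otimes v+z\otimes z)$}

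Apply \eqref{D2}, then \eqref{II} to the two mixed products and \eqref{prod} to
$z\otimes z$. We obtain
\[
\|D_k(v\otimes z+z\otimes v+z\otimes z)(t)\|_\sigma^2
\le C\int_0^tG\,\|z\|_\sigma^2\,d\tau,\qquad
G=\|v\|_A^2+\|v\|_{\sigma+1}^2+\|z\|_A^2 .
\]
By \eqref{I} and \eqref{glob},
$\int_0^\infty G\le\|v\|_X^2+\|v_0\|_\sigma^2+1$.

\subsubsection{Conclusion}

Together, these estimates give
$\|z(t)\|_\sigma^2\le C(\alpha_\eps^2+\eps^s)+C\int_0^tG\|z\|_\sigma^2\,d\tau$.
By Gronwall's lemma and \eqref{data},
\begin{equation}\label{rate}
\sup_{t\ge0}\|u(t)-v(t)\|_\sigma^2\le C(\alpha_\eps^2+\eps^s)\le C\eps^s .
\end{equation}
This proves Theorem~\ref{th2}.\qed

\section{The three-dimensional case: proof of Theorem \ref{th3}}\label{s3}

Here $\sigma=\frac12$. We only have to check \eqref{I}, on which
Section~\ref{s21} relies, and \eqref{II}, which is needed in Section~\ref{s22}.

\subsection{Global existence in $H^{\frac32+\delta}\times H^{\frac12+\delta}$}

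The sharp Sobolev inequality \cite[Theorem 8.4]{LiL} states that
$\|f\|_{L^3(\R^3)}^2\le(2\pi^2)^{-1/3}\|f\|_{1/2}^2$. In particular
$\|f\|_{L^3}\le\|f\|_{1/2}$. The same holds for vector and matrix fields, because
$\|\sum_if_i^2\|_{L^{3/2}}\le\sum_i\|f_i\|_{L^3}^2$. Testing \eqref{ns} against
$\Lambda v$, as in the usual Fujita--Kato argument, we find
\[
\frac12\frac d{dt}\|v\|_{\frac12}^2+\|v\|_{\frac32}^2
\le\|v\|_{L^3}\|\nabla v\|_{L^3}\|\Lambda v\|_{L^3}
\le\|v\|_{\frac12}\|v\|_{\frac32}^2 .
\]
Hence $\frac d{dt}\|v\|_{1/2}^2+\|v\|_{3/2}^2\le0$ as long as
$\|v\|_{1/2}\le\frac12$. Since $u_0^\eps\to v_0$ in $\dot H^{1/2}$, we have
$\|v_0\|_{1/2}\le\frac1{16}$, so by continuity this holds on all of $[0,T_*)$.
Integration in time gives \eqref{I}. By Section~\ref{s21}, $v$ is global, and so
is $u^\eps$ for small $\eps$.

\subsection{Convergence towards the Navier--Stokes solution}

Define scalar functions $\phi$ and $\psi$ by $\hat\phi=|\xi|^{1/2}|\hat f|$ and
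$\hat\psi=|\hat g|$. From $|\xi|^{1/2}\le|\eta|^{1/2}+|\xi-\eta|^{1/2}$ we get
\[
|\xi|^{1/2}|\widehat{f\otimes g}|
\le|\hat f|*\big(|\cdot|^{1/2}|\hat g|\big)+\hat\phi*\hat\psi .
\]
By Young's inequality, the first term has $L^2$ norm at most
$\|f\|_A\|g\|_{1/2}$. By the Plancherel, H\"older and Sobolev inequalities, the
second has $L^2$ norm
\[
C\|\phi\psi\|_{L^2}\le C\|\phi\|_{L^6}\|\psi\|_{L^3}
\le C\|\phi\|_1\|\psi\|_{\frac12}=C\|f\|_{\frac32}\|g\|_{\frac12}.
\]
This proves \eqref{II}. Section~\ref{s22} now gives \eqref{rate} with
$\sigma=\frac12$, which proves Theorem~\ref{th3}.\qed

\begin{rmk}
The bound $\frac1{16}$ was used only to prove \eqref{I}. Theorem~\ref{th3}
therefore remains true without it whenever
$\int_0^{T_*}\|v\|_{3/2}^2\,dt<\infty$, with $C$ depending also on this integral.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BNP} Y. Brenier, R. Natalini, M. Puel, On a relaxation approximation of
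the incompressible Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} 132
(2004), 1021--1028.
\bibitem{PR} M. Paicu, G. Raugel, Une perturbation hyperbolique des \'equations de
Navier--Stokes, \emph{ESAIM Proc.} 21 (2007), 65--87.
\bibitem{H} I. Hachicha, Global existence for a damped wave equation and
convergence towards a solution of the Navier--Stokes problem, arXiv:1205.5166;
\emph{Nonlinear Anal.} 96 (2014).
\bibitem{LL} Z. Lei, F. Lin, Global mild solutions of Navier--Stokes equations,
\emph{Comm. Pure Appl. Math.} 64 (2011), 1297--1304.
\bibitem{CG} J.-Y. Chemin, I. Gallagher, On the global wellposedness of the 3-D
Navier--Stokes equations with large initial data, \emph{Ann. Sci. \'Ecole Norm.
Sup.} 39 (2006), 679--698.
\bibitem{CH} R. Chill, A. Haraux, An optimal estimate for the time singular limit
of an abstract wave equation, \emph{Funkcial. Ekvac.} 47 (2004), 277--290.
\bibitem{MNO} T. Matsui, R. Nakasato, T. Ogawa, Singular limit for the
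magnetohydrodynamics of the damped wave type in the critical Fourier--Sobolev
space, \emph{J. Differential Equations} 271 (2021), 414--446.
\bibitem{IRZ} A. Ilyin, Yu. Rykov, S. Zelik, Hyperbolic relaxation of the 2D
Navier--Stokes equations in a bounded domain, \emph{Physica D} 376 (2018),
171--179.
\bibitem{S} A. Sch\"owe, Global strong solution for large data to the hyperbolic
Navier--Stokes equation, arXiv:1409.7797.
\bibitem{GIP} I. Gallagher, D. Iftimie, F. Planchon, Asymptotics and stability for
global solutions to the Navier--Stokes equations, \emph{Ann. Inst. Fourier} 53
(2003), 1387--1424.
\bibitem{FK} H. Fujita, T. Kato, On the Navier--Stokes initial value problem I,
\emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.
\bibitem{LR} P.-G. Lemari\'e-Rieusset, \emph{Recent Developments in the
Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{LiL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
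2001.
\end{thebibliography}

\end{document}
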